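\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\G}{\ensuremath{\mathrm G_2}}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Ob}{\mathcal O}
\newcommand{\Eq}{\mathcal E}
\newcommand{\Lin}{\mathcal L}
\newcommand{\hk}{\mathbin{\lrcorner}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{im}
\numberwithin{equation}{section}

\begin{document}

\title{Desingularization of $\G$ manifolds with isolated\\ conical singularities at arbitrary rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karigiannis proved that a compact $\G$ manifold $M$ with isolated conical singularities can be desingularized by glueing in asymptotically conical $\G$ manifolds $N_i$, provided that two topological conditions hold and the $N_i$ have rate $\nu\le-3$. We give necessary and sufficient conditions for every rate $\nu<0$.

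The conditions involve a finite-dimensional space $\Ob_\nu$ of harmonic $3$-forms on the smooth part of $M$. When $\Ob_\nu=0$, the topological conditions are necessary and sufficient. The first further obstructions are flux integrals at infinity on the $N_i$. For $\nu\le-\frac32$ these are the only ones. In general they are the leading terms of a finite-dimensional equation which decides the problem.
\end{abstract}

\section{Introduction}

This paper is about smoothing a compact $\G$ manifold $M$ with isolated conical singularities (ICS) by glueing an asymptotically conical (AC) $\G$ manifold $N_i$ into each singular point. Karigiannis~\cite{K} showed that this is possible if every $N_i$ approaches its cone at a rate $\nu\le-3$ and two topological conditions, labelled~\eqref{T} below, hold. He remarked that for rates in $(-3,0)$ the answer would depend on the spectra of the links, and left that range open. We treat all rates.

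Let $M'$ be the smooth part of $M$ and let $r$ be the radial coordinate near the singular points. The answer is governed by the spaces
\begin{equation}\label{Odef}
\Ob_\nu=\{\xi\in\Omega^3_{27}(M') : \xi \text{ and } {*\xi} \text{ are exact},\ |\xi|\le Cr^{-7-\nu}\text{ for some }C\}.
\end{equation}
They are finite-dimensional, they increase with $\nu$, and they vanish for $\nu\le-3$. To each $\xi\in\Ob_\nu\setminus\Ob_{2\nu}$ we attach a \emph{charge} $m(\xi)$, which is a limit of integrals over large cross-sections of the $N_i$. We say that the $N_i$ desingularize $M$ \emph{at rate} $\nu$ if there are smooth torsion-free structures which converge to the $N_i$ at scale $s\to0$, and which differ from the structure of $M$ by $O((r/s)^\nu)$ for $r\ge s$. Precise definitions are in Sections~\ref{conesec} and~\ref{desingsec}. Every AC manifold has a rate in $[-3,0)$, since a rate can always be increased.

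\medskip
\noindent{\bf Main Theorem.} (Theorems~\ref{explicitthm}, \ref{kuranishithm}, \ref{determinacythm} and~\ref{sharpthm})
\emph{Let $M$ be a compact $\G$ manifold with ICS and cones $C_1,\dots,C_n$. Let $N_1,\dots,N_n$ be AC $\G$ manifolds with these cones and with any rate $\nu\in[-3,0)$.}
\begin{enumerate}[(i)]
\item \emph{If the $N_i$ desingularize $M$ at rate $\nu$, then~\eqref{T} holds and all charges vanish.}
\item \emph{The converse holds whenever $\Ob_{2\nu}=0$, and so for every $M$ when $\nu\le-\frac32$. The resulting compact manifolds exist for all small $s$ and have holonomy exactly $\G$. In particular, if $\Ob_\nu=0$ then~\eqref{T} alone is necessary and sufficient.}
\item \emph{If $\Ob_\nu\ne\Ob_{2\nu}$, then~\eqref{T} is not sufficient: every collection $(N_i)$ satisfying~\eqref{T} is a limit of collections of rate $\nu$ which satisfy~\eqref{T} and do not desingularize $M$ at rate $\nu$.}
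\item \emph{With no hypothesis on $M$, the $N_i$ desingularize $M$ at some rate if and only if~\eqref{T} holds and, for some generic $\gamma\in(\nu,0)$, the finite-dimensional obstruction maps $\kappa_s$ of Section~\ref{generalsec}, which take values in $\Ob_\gamma^*$, have zeros $u_s\to0$ along a sequence $s\to0$. Among collections satisfying~\eqref{T}, the answer depends only on the ends of the $N_i$ modulo $O(r^{-3})$.}
\end{enumerate}

The case $\nu=-3$ of (ii) contains the main theorem of~\cite{K}, and adds that the smooth structures converge to $M$ with error $O(s^3)$ on compact subsets of $M'$. Parts (ii) and (iii) give the exact threshold for that theorem. Let $\nu_*$ be the smallest rate with $\Ob_{\nu_*}\neq0$, and put $\nu_*=0$ if there is none. Then $\nu_*>-3$, and~\eqref{T} is sufficient at every rate $\nu<\nu_*$. If $\nu_*<0$, it is not sufficient at rate $\nu_*$, unless no collection of that rate satisfies it.

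The closest earlier work, apart from~\cite{K}, is the deformation theory of Karigiannis--Lotay~\cite{KL}, who also showed that the gauge-fixing condition used in~\cite{K} can always be achieved. Foscolo--Haskins--Nordstr\"om~\cite{FHN2} have carried the construction of~\cite{K} over to manifolds with an asymptotically locally conical end. Schiemanowski~\cite{Sch} found obstructions to its nearly parallel analogue. The idea of solving a glueing problem modulo a cokernel, and reading the obstruction from the asymptotics of the glued-in pieces, is taken from the work of Biquard~\cite{Biq} and Ozuch~\cite{Oz} on Einstein metrics. See also Lotay~\cite{Lo} for coassociative submanifolds.

For readers who know~\cite{K}, the method differs as follows. There the error is made small in $L^2$, by means of correction forms and an asymptotic expansion of the $N_i$, and Joyce's existence theorem is applied. We use weighted H\"older spaces with weights in $(-3,0)$, and we solve the equation only modulo forms of types $1$ and $7$, which is enough by an argument of Joyce. No expansion or gauge-fixing of the $N_i$ is needed, and the cokernel is exactly~\eqref{Odef}.

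The result has limitations. When $\Ob_{2\nu}\neq0$, the criterion (iv) is a nonlinear equation which we do not solve. Parts (i) and (iii) concern desingularizations at rate $\nu$, and slower convergence is covered only by (iv). All the $N_i$ shrink at the same speed, although fixed ratios of scales can be absorbed by rescaling them. Finally, we know of no compact $\G$ manifold with ICS, and the AC examples in~\cite{BS,FHN1} have rates at most $-3$. Links with the small eigenvalues responsible for slower rates do exist, by Sol\'e-Farr\'e~\cite{SF}. If the cone over such a link has one AC manifold, then it has slowly decaying ones, by~\cite{KL} or Proposition~\ref{deformprop}.

Section~\ref{conesec} describes $\Ob_\nu$ and the charges. Section~\ref{desingsec} proves (i) and (ii), assuming a linear result whose proof is postponed to Section~\ref{analsec}. Section~\ref{generalsec} proves (iv), and Section~\ref{sharpsec} proves (iii).

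\medskip
\noindent{\bf Conventions.} Signs and orientations are those of~\cite{K}. For a tensor $T$, the statement $T=O(r^\lambda)$ means $|\nabla^jT|\le C_jr^{\lambda-j}$ for all $j$, and likewise for the other weights below. Constants never depend on $s$. We fix a smooth function $w:\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.

\subsection{Review of $\G$ manifolds}

For a $\G$ structure $\ph$ write $\Theta(\ph)=*\ph$. On $2$-forms, $*(\alpha\wedge\ph)=\alpha-3\pi_7\alpha$, and $\Omega^2_{14}$ is the kernel of $\wedge\,\Theta(\ph)$. The space $\Omega^3_{27}$ is the common kernel of $\wedge\,\ph$ and $\wedge\,\Theta(\ph)$. If $\ph$ is closed, then $d\Theta(\ph)\in\Omega^5_{14}$; see~\cite[\S2.1]{KL}.

For a $3$-form $\sigma$, define a function $f$ and a $1$-form $Y$ by $\frac73{*\pi_1\sigma}=f\Theta(\ph)$ and $2{*\pi_7\sigma}=Y\wedge\ph$, and put $\Pi\sigma=(f,Y)$. By~\cite[Proposition 10.3.5]{J}, for small $\sigma$,
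\begin{equation}\label{taylor}
\Theta(\ph+\sigma)=\Theta(\ph)-{*\sigma}+f\Theta(\ph)+Y\wedge\ph+F(\sigma),
\end{equation}
where $F$ is a smooth pointwise function vanishing to second order.

If $\ph$ is torsion-free and $\psi=\Theta(\ph)$, put $\curl Y=*(dY\wedge\psi)$. The Dirac operator is then $D(f,Y)=(d^*Y,\,df+\curl Y)$, and by~\cite[\S2.2]{KL},
\begin{equation}\label{dirac}
D^2=\Delta=\nabla^*\nabla,\qquad \Pi\,d(V\hk\ph)=(-d^*V,\curl V),\qquad \pi_7(dY\wedge\ph)=-\tfrac23\curl Y\wedge\psi .
\end{equation}

A \emph{closed pair} $(\ph,\psi)$ consists of a closed $\G$ structure and a closed $4$-form. Its \emph{error} is the $3$-form $\chi=*(\Theta(\ph)-\psi)$. For $p=(f_0,Y_0)$ put $\iota(p)=*(f_0\psi+Y_0\wedge\ph)$. For a $3$-form $\sigma$ with $\Pi\sigma=(f,Y)$ and a $4$-form $\tau$, put
\[
Q(\sigma)=f\chi+{*F(\sigma)},\qquad \Eq(\sigma,\tau,p)=\sigma+{*\tau}-\iota(p)-\chi-Q(\sigma).
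\]
Then~\eqref{taylor} becomes
\begin{equation}\label{key}
\Theta(\ph+\sigma)+{*\Eq(\sigma,\tau,p)}=\psi+\tau+{*\iota(\Pi\sigma-p)}.
\end{equation}
The next lemma is the argument of~\cite[Theorem 10.3.7]{J}, with $p$ left free.

\begin{lemma}\label{joycelemma}
There is a universal $\e_0>0$ with the following property. Let $(\ph,\psi)$ be a closed pair on a compact manifold, and let $\sigma,\tau$ be closed, with $|\chi|,|\sigma|\le\e_0$. If $\Eq(\sigma,\tau,p)=0$ for some $p$, then $\ph+\sigma$ is torsion-free.
\end{lemma}

\begin{proof}
Write $\Pi\sigma-p=(f,Y)$. By~\eqref{key}, $d\Theta(\ph+\sigma)=df\wedge\psi+dY\wedge\ph$. This form has type $14$ for $\ph+\sigma$, so
\[
|df\wedge\Theta(\ph)+\pi_7dY\wedge\ph|\le C\e_0(|df|+|dY|).
\]
The integral of the square of the left side is
\[
3\|df\|_{L^2}^2+4\|\pi_7dY\|_{L^2}^2-4\int df\wedge dY\wedge\Theta(\ph).
\]
Since $\int df\wedge dY\wedge\psi=0$, the last term is at most $C\e_0\|df\|_{L^2}\|dY\|_{L^2}$ in size. Since $\int dY\wedge dY\wedge\ph=0$, we have $\|dY\|_{L^2}^2=3\|\pi_7dY\|_{L^2}^2$. For small $\e_0$ it follows that $df=0$ and $dY=0$.
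\end{proof}

\section{$\G$ manifolds modelled on cones}\label{conesec}

\subsection{Homogeneous forms on $\G$ cones}

A $\G$ cone $(C,\ph_C,\psi_C)$ is the cone $(0,\infty)\times\Sigma$ over a compact connected strictly nearly K\"ahler $6$-manifold other than the round sphere. Its holonomy is $\G$. A $k$-form $r^\kappa(r^{k-1}dr\wedge\alpha+r^k\beta)$, with $\alpha,\beta$ forms on $\Sigma$, is \emph{homogeneous of order} $\kappa$. By~\cite[\S2.2]{K}, it is closed and coclosed exactly when
\begin{equation}\label{homog}
d\alpha=(\kappa+k)\beta,\qquad d^*\beta=(\kappa-k+7)\alpha,\qquad d^*\alpha=0,\qquad d\beta=0 .
\end{equation}
Consequently there are no such nonzero $3$-forms of order in $(-4,-3)$, and such a $4$-form of order $-4$ is a harmonic form on $\Sigma$. A closed homogeneous $k$-form $\omega$ of order $\kappa\ne-k$ has the \emph{homogeneous primitive} $(\kappa+k)^{-1}r\partial_r\hk\omega$.

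For $\lambda\in(-3,0)$, let $K(\lambda)$ be the space of coclosed primitive $(1,1)$-forms $\zeta$ on $\Sigma$ with $\Delta\zeta=(\lambda+3)(\lambda+4)\zeta$. These eigenspaces also appear in~\cite{KL}, and the sum of their dimensions is the Hitchin index of~\cite{SF}.

\begin{lemma}\label{conelemma}
Let $\lambda\in(-3,0)$. For $\zeta\in K(\lambda)$, the forms $d(r^{\lambda+3}\zeta)$ and $d(r^{-4-\lambda}\zeta)$ are closed, coclosed and of type $27$, and have orders $\lambda$ and $-7-\lambda$. Every closed and coclosed homogeneous $3$-form of type $27$ and order $-7-\lambda$ is of the second kind.
\end{lemma}

\begin{proof}
Let $\kappa$ be $\lambda$ or $-7-\lambda$. By~\eqref{homog}, the closed and coclosed $3$-forms of order $\kappa$ are the forms $da$ with $a=r^{\kappa+3}\zeta$, where $d^*\zeta=0$ and $\Delta\zeta=(\lambda+3)(\lambda+4)\zeta$. The form $a$ is coclosed on $C$, and it has type $14$ exactly when $\zeta$ is primitive of type $(1,1)$. In that case $da\wedge\psi_C=0$ and $da\wedge\ph_C=d{*a}=0$, so $da$ has type $27$.

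Conversely, let $\kappa=-7-\lambda$, suppose that $da$ has type $27$, and write $\pi_7a=V\hk\ph_C$. Then $a\wedge\psi_C=3{*V}$ is closed, so $d^*V=0$. Also $a-3\pi_7a=*(a\wedge\ph_C)$ is coclosed, so $*\pi_7a=V\wedge\psi_C$ is closed and $\curl V=0$. Thus $(0,V)$ is a harmonic spinor of order $-6-\lambda$. If it were nonzero, the Dirac operator of $\Sigma$ would have an eigenvalue of modulus $\lambda+3<3$. Since $\Sigma$ has scalar curvature $30$, Friedrich's inequality~\cite{Fr} says that all eigenvalues have modulus at least $3$. Hence $V=0$.
\end{proof}

\subsection{Manifolds with ICS and AC manifolds}

A \emph{compact $\G$ manifold with ICS} is a compact connected space $M$ such that $M'=M\setminus\{x_1,\dots,x_n\}$ is a manifold with a torsion-free $\G$ structure $\ph_M$. Each $x_i$ has a punctured neighbourhood identified with $\{0<r<3\}$ in a $\G$ cone $C_i$ with link $\Sigma_i$, and there $\ph_M-\ph_{C_i}=O(r^{\mu_0})$ for some $\mu_0\in(0,1]$. We write $M_t$ for $M'$ with the sets $\{r<t\}$ removed.

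An \emph{AC $\G$ manifold of rate} $\nu<0$ is a connected manifold $N$ with a torsion-free $\G$ structure $\ph_N$. The complement of a compact set is identified with $\{r>\frac12\}$ in a $\G$ cone, and there $\ph_N-\ph_C=O(r^\nu)$.

The identifications are part of the data. These definitions agree with those of~\cite{K} after shrinking the charts, rescaling $M$, and rescaling all the $N_i$ by a common factor. In the same way we arrange that $\ph_M-\ph_{C_i}$ and $\ph_{N_i}-\ph_{C_i}$ are small throughout the charts. From now on $N_i$ has cone $C_i$ and rate $\nu\in[-3,0)$.

Let $\Upsilon^k:H^k(M',\R)\to\bigoplus_iH^k(\Sigma_i,\R)$ be restriction. Let $\Phi(N_i)$ and $\Psi(N_i)$ be the classes of $\ph_{N_i}$ and $\psi_{N_i}$ on $\Sigma_i$. The forms $\ph_{C_i}$ and $\psi_{C_i}$ are exact. The topological conditions of~\cite{K} are
\begin{equation}\label{T}\tag{T}
\textstyle\bigoplus_i\Phi(N_i)\in\im\Upsilon^3,\qquad \bigoplus_i\Psi(N_i)\in\im\Upsilon^4 .
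\end{equation}

\subsection{The obstruction space and the charges}

\begin{prop}\label{obsprop}
Let $\nu<0$ and $0\ne\xi\in\Ob_\nu$. There are a number $\lambda\in(-3,\nu]$, called the \emph{level} of $\xi$, and forms $\zeta_i\in K_i(\lambda)$, not all zero, such that near $x_i$
\[
\xi=\xi_i^0+O(r^{-7-\lambda+\e}),\qquad \xi_i^0=d(r^{-4-\lambda}\zeta_i),
\]
for some $\e>0$. Let $a_i^0$ and $b_i^0$ be the homogeneous primitives of $\xi_i^0$ and $*\xi_i^0$. Then $\xi=da$ and $*\xi=db$ on $M'$, where $a-a_i^0$ and $b-b_i^0$ are $O(r^{-6-\lambda+\e})$ near $x_i$.

In particular $\Ob_\nu=0$ for $\nu\le-3$, we have $\Ob_{\nu+\delta}=\Ob_\nu$ for small $\delta>0$, and
\[
\dim\Ob_\nu\le\sum_i\sum_{-3<\lambda\le\nu}\dim K_i(\lambda).
\]
\end{prop}

\begin{proof}
Suppose first that $\xi=O(r^\kappa)$ with $\kappa>-\frac72$. Write $*\xi=d\theta$. Radial integration from $0$ gives a local primitive $\theta'=O(r^{\kappa+1})$. Since $\theta-\theta'$ is closed and $\xi$ is exact,
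\[
\int_{M_t}|\xi|^2=-\sum_i\int_{\{t\}\times\Sigma_i}\theta'\wedge\xi=O(t^{2\kappa+7}).
\]
So $\xi=0$, a contradiction.

Hence the supremum $\kappa$ of the orders of decay of $\xi$ lies in $[-7-\nu,-\frac72]$. By the asymptotic expansion of Lockhart--McOwen~\cite{LM}, stated for $d+d^*$ in~\cite[\S4.1]{K}, we have $\xi=\xi_i^0+O(r^{\kappa+\e})$, where the $\xi_i^0$ are solutions of order $\kappa$ on the cones and are not all zero. They contain no logarithms. Indeed, up to a bundle automorphism, $r(d+d^*)$ on a cone equals $r\partial_r+B$ with $B$ self-adjoint on $\Sigma$.

As a limit of dilates of $\xi$, each $\xi_i^0$ is a closed and coclosed $3$-form of type $27$, and $*\xi_i^0$ is exact. By the remarks after~\eqref{homog}, this rules out $-4\le\kappa\le-\frac72$. Put $\lambda=-7-\kappa$ and apply Lemma~\ref{conelemma}.

Now take any global primitive $a$ of $\xi$. Integrating $\xi-\xi_i^0$ radially from $r=1$ gives a primitive of $\xi-\xi_i^0$ which agrees with $a-a_i^0$ on $\{1\}\times\Sigma_i$ and is $O(r^{-6-\lambda+\e}+r^{-2})$. It differs from $a-a_i^0$ by an exact form, which we cut off and add to $a$. The same works for $b$, with $r^{-3}$ in place of $r^{-2}$. Both extra terms are absorbed if $\e<\lambda+3$. The last assertions follow by filtering $\Ob_\nu$ by level, since the spectra are discrete.
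\end{proof}

If $\ph$ is torsion-free and $\xi$ has type $27$, then~\eqref{taylor} gives
\begin{equation}\label{pairing}
\xi\wedge\bigl(\Theta(\ph+\sigma)-\Theta(\ph)-\tau\bigr)=-{*\xi}\wedge\sigma-\xi\wedge\tau+\xi\wedge F(\sigma).
\end{equation}
Let $\xi\in\Ob_\nu\setminus\Ob_{2\nu}$, so that its level $\lambda$ exceeds $2\nu$, and put
\[
I(R)=\sum_i\int_{\{R\}\times\Sigma_i}b_i^0\wedge(\ph_{N_i}-\ph_{C_i})+a_i^0\wedge(\psi_{N_i}-\psi_{C_i}).
\]
By Stokes' theorem and~\eqref{pairing}, $I(R')-I(R)$ is the sum of the integrals of $\xi_i^0\wedge F(\ph_{N_i}-\ph_{C_i})$ over $R<r<R'$. This is $O(R^{2\nu-\lambda})$.

\begin{defn}
The \emph{charge} of $\xi$ is $m(\xi)=\lim_{R\to\infty}I(R)$. Thus $I(R)=m(\xi)+O(R^{2\nu-\lambda})$.
\end{defn}

The charge is linear in the leading term of $\xi$. So the vanishing of all charges amounts to $\dim\Ob_\nu-\dim\Ob_{2\nu}$ real conditions.

\section{Desingularization of compact $\G$ manifolds with ICS}\label{desingsec}

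\subsection{The smooth manifolds $\tilde M_s$}

Let $N_{i,s}$ be $N_i$ with the forms $\ph_{i,s}=s^3\ph_{N_i}$ and $\psi_{i,s}=s^4\psi_{N_i}$, and with its radial coordinate multiplied by $s$. Then $\ph_{i,s}-\ph_{C_i}=O((r/s)^\nu)$. Form $\tilde M_s$ from $M_s$ and the parts $\{r\le2\}$ of the $N_{i,s}$, by identifying the annuli $\{s\le r\le2\}$. Let $\rho$ equal $r$ on these annuli, $2$ on $M_2$, and $s$ on the rest.

\begin{defn}\label{desingdef}
The $N_i$ \emph{desingularize $M$ at rate} $\nu$ if, for $s$ in a set accumulating at $0$, there are torsion-free $\G$ structures $\tilde\ph_s$ on $\tilde M_s$ such that
\begin{enumerate}[(a)]
\item $\tilde\ph_s-\ph_M=O((\rho/s)^\nu)$ on $M_s$, each derivative costing a factor $\rho^{-1}$;
\item $s^{-3}\tilde\ph_s\to\ph_{N_i}$ smoothly on compact subsets of $N_i$.
\end{enumerate}
\end{defn}

Such structures have holonomy exactly $\G$ for small $s$. Indeed, after dilation by $s^{-1/2}$ they converge smoothly to $\ph_{C_1}$ on compact subsets of $C_1$. By the Ambrose--Singer theorem, finitely many parallel translates of curvature operators of $C_1$ span $\mathfrak g_2$, and their linear independence persists for nearby metrics.

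\subsection{The approximate solution}

We use the following extension of closed forms. Let $v_i=O((r/s)^\lambda)$ be closed $k$-forms on the annuli $\{s\le r\le2\}$, with $\bigoplus[v_i]\in\im\Upsilon^k$. A fixed linear right inverse of $\Upsilon^k$ gives a closed form $\hat v$ on $M'$ with these classes, which is $O(s^{-\lambda})$ on $M_1$. On $\{1\le r\le2\}$ write $v_i-\hat v=d\eta_i$, with $\eta_i=O(s^{-\lambda})$ depending linearly on the data. Define $v=v_i$ for $r\le1$, and $v=\hat v+\sum_id((1-w(r))\eta_i)$ on $M_1$. Then $v$ is closed on $M_s$, it is $O((\rho/s)^\lambda)$, and it depends linearly on the $v_i$.

Assume~\eqref{T}, and let $v$ be the extension of the forms $v_i=\ph_{i,s}-\ph_{C_i}$. Radial integration gives $\ph_M-\ph_{C_i}=d\alpha_i$ with $\alpha_i=O(r^{\mu_0+1})$. Define
\[
\ph_s=\begin{cases}\ph_M+v&\text{on }M_{2s},\\ \ph_{i,s}+d(w(r/s)\alpha_i)&\text{on the part }\{r\le1\}\text{ of }N_{i,s}.\end{cases}
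\]
The two expressions agree on the overlap. Define $\psi_s$ from the $4$-forms in the same way.

\begin{lemma}\label{errorlemma}
For small $s$, $(\ph_s,\psi_s)$ is a closed pair. It differs from $(\ph_M,\psi_M)$ by $O((\rho/s)^\nu)$ on $M_s$, and from $(\ph_{i,s},\psi_{i,s})$ by $O(\rho^{\mu_0})$ on $\{\rho\le1\}$. Its error satisfies $\chi_s=O(\rho^{\mu_0}(\rho/s)^\nu)$.
\end{lemma}

\begin{proof}
Only the last claim needs comment, and it is immediate for $\rho\le2s$ and for $\rho\ge1$. In between, with $u=\ph_M-\ph_{C_i}$,
\[
*\chi_s=\Theta(\ph_{C_i}+u+v)-\Theta(\ph_{C_i}+u)-\Theta(\ph_{C_i}+v)+\Theta(\ph_{C_i}).
\]
This is a smooth function of $(u,v)$ which vanishes when either argument does.
\end{proof}

\begin{lemma}\label{fluxlemma}
Let $(\ph,\psi)$ be closed pairs on $M_s$ such that $\sigma=\ph-\ph_M$ and $\tau=\psi-\psi_M$ are bounded by $C(\rho/s)^\nu$. Let $\xi\in\Ob_\nu$ have level $\lambda>2\nu$. For large $R\le s^{-1}$,
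\[
s^\lambda\int_{M_{Rs}}\xi\wedge(\Theta(\ph)-\psi)=B_s(R)+O(R^{2\nu-\lambda}),\qquad
B_s(R)=s^\lambda\sum_i\int_{\{Rs\}\times\Sigma_i}b\wedge\sigma+a\wedge\tau .
\]
If $(s^{-3}\ph,s^{-4}\psi)\to(\ph_{N_i},\psi_{N_i})$ locally uniformly on the ends of the $N_i$, then $B_s(R)\to I(R)$ for each fixed $R$. For the pair $(\ph_s,\psi_s)$ we have $B_s(R)=I(R)+O((Rs)^\e R^3)$.
\end{lemma}

\begin{proof}
Integrate~\eqref{pairing} over $M_{Rs}$, using $*\xi\wedge\sigma+\xi\wedge\tau=d(b\wedge\sigma+a\wedge\tau)$. The integral of $\xi\wedge F(\sigma)$ is bounded by
\[
C\int_{Rs}^2r^{-7-\lambda}(r/s)^{2\nu}r^6\,dr\le Cs^{-\lambda}R^{2\nu-\lambda}.
\]
Dilation by $s$ multiplies $a_i^0$ by $s^{-4-\lambda}$ and $b_i^0$ by $s^{-3-\lambda}$. With Proposition~\ref{obsprop}, this gives the limit of $B_s(R)$. For $(\ph_s,\psi_s)$ we have $\sigma=\ph_{i,s}-\ph_{C_i}$ and $\tau=\psi_{i,s}-\psi_{C_i}$ at $r=Rs$. So the only error comes from $a-a_i^0$ and $b-b_i^0$, and it is $O((Rs)^\e R^{\nu-\lambda})$, where $\nu-\lambda<3$.
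\end{proof}

\subsection{Existence of the torsion-free structures}

On $\tilde M_s$, the symbols $*,\Pi,\iota,Q,\Eq$ refer to the pair $(\ph_s,\psi_s)$. Let $\|y\|_{k,\beta}$ be the supremum over points $x$ of $(\rho(x)/s)^{-\beta}$ times the $C^{k,1/2}$ norm of $y$ on a ball about $x$ of radius a small fixed multiple of $\rho(x)$. Derivatives are weighted by powers of $\rho(x)$, so that these local norms are scale-invariant. Write $\|y\|_\beta=\|y\|_{1,\beta}$. We use the same norms on $M'$, with $\rho=\min(r,2)$, and on $N_{i,s}$, with $\rho=\max(r,s)$.

On $\tilde M_s$ we have $\|y\|_\gamma\le C\|y\|_\beta$ for $\beta\le\gamma$. When $\|\sigma\|_0$ and $\|\sigma'\|_0$ are small,
\begin{equation}\label{quad}
\|Q(\sigma)-Q(\sigma')\|_\beta\le C(\|\chi_s\|_0+\|\sigma\|_0+\|\sigma'\|_0)\|\sigma-\sigma'\|_\beta .
\end{equation}
A weight is \emph{generic} if it avoids a discrete set described in Section~\ref{analsec}. The next theorem is proved there.

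\begin{thm}\label{linearthm}
Let $\beta\in(-3,0)$ be generic. There are finite-dimensional spaces $P$ of pairs $(f,Y)$ and $E$ of $3$-forms, smooth and compactly supported in $M'$, such that the $L^2$ pairing identifies $E$ with $\Ob_\beta^*$ and the following hold for small $s$.
\begin{enumerate}[(a)]
\item On $M'$, every $3$-form $y$ with $\|y\|_\beta<\infty$ which is orthogonal to $\Ob_\beta$ can be written as
\[
y=(d\eta+\sigma_c)+*(d\theta+\tau_c)-\iota(p).
\]
Here $p\in P$, and $\sigma_c,\tau_c$ lie in fixed finite-dimensional spaces of smooth compactly supported closed forms. All terms depend linearly on $y$, and
\[
s^{-1}\|(\eta,\theta)\|_{2,\beta+1}+\|(\sigma_c,\tau_c,p)\|_\beta\le C\|y\|_\beta .
\]
\item On $N_{i,s}$ the same holds for every $y$ with $\|y\|_\beta<\infty$, and with $p=0$.
\item On $\tilde M_s$, consider $\Lin(\sigma,\tau,p,e)=\sigma+{*\tau}-\iota(p)-e$, for closed $\sigma,\tau$ and $(p,e)\in P\oplus E$. It has a right inverse $G_s$ which is bounded uniformly in the norms $\|\cdot\|_\beta$.
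\item On $\tilde M_s$, the operator $(h,V,p)\mapsto\Pi\,d(V\hk\ph_s)+(0,dh)-p$, with $p\in P$, has a uniformly bounded right inverse. Here the function $h$ and the vector field $V$ have the norm $s^{-1}\|\cdot\|_{2,\beta+1}$.
\end{enumerate}
\end{thm}

Suppose that $\Eq(\sigma,\tau,p)=e$, where $\sigma,\tau$ are closed, $p,e$ are smooth and $\|\sigma\|_0$ is small. Then
\[
d\sigma=0,\qquad d^*(\sigma-Q(\sigma))=d^*(\chi_s+\iota(p)+e),
\]
which is an elliptic system for $\sigma$. So $\sigma$ is smooth. If all the norms $\|(p,e)\|_{k,0}$ are bounded, then interior Schauder estimates on the balls above give, for every weight $\gamma\le0$,
\begin{equation}\label{schauder}
\|\sigma\|_{k,\gamma}\le C_k\bigl(\|\sigma\|_\gamma+\|(\chi_s,p,e)\|_{k,\gamma}\bigr).
\end{equation}

\begin{prop}\label{correctionprop}
Let $\beta\in(-3,0)$ be generic, with $\Ob_\beta=0$. Let $z=(\sigma,\tau,p)$, with $\sigma,\tau$ closed and $p$ smooth. If $s$, $\|\sigma\|_0$ and $\|\Eq(z)\|_\beta$ are small enough, there is $z'=(\sigma',\tau',p')$, with $\sigma',\tau'$ closed and $p'\in P$, such that $\Eq(z+z')=0$ and $\|z'\|_\beta\le C\|\Eq(z)\|_\beta$. The structure $\ph_s+\sigma+\sigma'$ is smooth and torsion-free.
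\end{prop}

\begin{proof}
Here $E=0$. With $z'=G_sy$, the equation reads $y=-\Eq(z)+Q(\sigma+\sigma')-Q(\sigma)$. By~\eqref{quad}, the right side is a contraction of the ball of radius $2\|\Eq(z)\|_\beta$. Now apply elliptic regularity and Lemma~\ref{joycelemma}.
\end{proof}

\begin{thm}\label{explicitthm}
If the $N_i$ desingularize $M$ at rate $\nu$, then~\eqref{T} holds and $m(\xi)=0$ for all $\xi\in\Ob_\nu\setminus\Ob_{2\nu}$. Conversely, suppose that these conditions hold and that $\Ob_{2\nu}=0$. Then there is $\mu>0$ such that, for all small $s$, the manifold $\tilde M_s$ has a torsion-free $\G$ structure with holonomy $\G$ satisfying
\[
\tilde\ph_s-\ph_s=O\bigl(\rho^\mu(\rho/s)^\nu\bigr).
\]
In particular, the $N_i$ desingularize $M$ at rate $\nu$.
\end{thm}

\begin{proof}
For necessity, the classes of $s^{-3}\tilde\ph_s$ and $s^{-4}\Theta(\tilde\ph_s)$ on the links lie in $\im\Upsilon^3$ and $\im\Upsilon^4$, because $M_s$ is a deformation retract of $M'$. They converge to the classes in~\eqref{T}, so~\eqref{T} holds. Next apply Lemma~\ref{fluxlemma} to $(\tilde\ph_s,\Theta(\tilde\ph_s))$. The left side is zero, and letting $s\to0$ gives $I(R)=O(R^{2\nu-\lambda})$. Hence $m(\xi)=0$.

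We prove sufficiency in three steps.

\emph{Step 1: the error is almost orthogonal to $\Ob_\nu$.} Regard $y=w(\rho/2s)\,{*_M}(\Theta(\ph_s)-\psi_s)$ as a form on $M'$. Let $\xi\in\Ob_\nu$ have level $\lambda$. Then $\lambda>2\nu$, because $\Ob_{2\nu}=0$. By Lemma~\ref{errorlemma}, the region $r\le Rs$ contributes $O(s^{\mu_0}R^4)$ to $s^\lambda\langle y,\xi\rangle_{L^2}$. Lemma~\ref{fluxlemma} handles the rest, and gives
\[
s^\lambda\langle y,\xi\rangle_{L^2}=m(\xi)+O\bigl(R^{2\nu-\lambda}+(Rs)^\e R^3+s^{\mu_0}R^4\bigr).
\]
Take $R$ to be a small negative power of $s$. Since $m(\xi)=0$, we obtain
\begin{equation}\label{almost}
s^\lambda\langle y,\xi\rangle_{L^2}=O(s^\mu)
\end{equation}
for all sufficiently small $\mu>0$.

By Proposition~\ref{obsprop}, we can choose such a $\mu\le\mu_0$, and a weight $\beta$, so that $\gamma=\nu+\mu$ and $\beta$ are generic and
\[
\Ob_\gamma=\Ob_\nu,\qquad \max(2\gamma,-3)<\beta\le\gamma<0,\qquad \Ob_\beta=0 .
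\]
(If $\nu=-3$, take $\beta=\gamma$.) By Lemma~\ref{errorlemma}, $\|y\|_\gamma\le Cs^\mu$ and $\|\chi_s\|_{k,\gamma}\le C_ks^\mu$.

\emph{Step 2: a correction at scale $s$.} Choose a basis $\xi_j$ of $\Ob_\nu$ adapted to the filtration by level, with levels $\lambda_j$. The leading terms of the $\xi_j$ are linearly independent on the union of the annuli $\{2<r<3\}$ in the cones. Let $\varpi$ be a smooth function which is positive on $(2,3)$ and zero elsewhere. The matrix
\[
s^{7+\lambda_j+\lambda_l}\int_{M'}\varpi(r/s)\langle\xi_j,\xi_l\rangle
\]
converges to a positive definite matrix as $s\to0$. By~\eqref{almost}, there is therefore a form $c=\sum_lc_ls^{7+\lambda_l}\varpi(r/s)\xi_l$, with $c_l=O(s^\mu)$, such that $y-c$ is orthogonal to $\Ob_\gamma$. It is supported in $2s\le r\le3s$, and is $O(s^\mu)$ there.

\emph{Step 3: solving the equation.} Apply Theorem~\ref{linearthm}(a), with weight $\gamma$, to $y-c$. Put
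\[
\sigma=d(w(\rho/s)\eta)+\sigma_c,\qquad\tau=d(w(\rho/s)\theta)+\tau_c,\qquad z=(\sigma,\tau,p).
\]
These extend by zero to $\tilde M_s$, and $\|z\|_\gamma\le Cs^\mu$. On $\{\rho\le4s\}$, every term of $\Eq(z)$ is bounded by $Cs^\mu$. On $\{\rho\ge4s\}$ we have $\sigma+{*_M\tau}-\iota_M(p)=y$. There $\Eq(z)$ consists of $-Q(\sigma)$, of size $s^{2\mu}(\rho/s)^{2\gamma}$, and of terms of size $s^\mu(\rho/s)^{\gamma+\nu}$ which come from the difference between $(\ph_s,\psi_s)$ and $(\ph_M,\psi_M)$. The same bounds hold for the local H\"older norms. Since $\gamma+\nu<2\gamma<\beta$, we get $\|\Eq(z)\|_\beta\le Cs^\mu$.

Proposition~\ref{correctionprop} now gives a torsion-free structure $\tilde\ph_s$ with $\|\tilde\ph_s-\ph_s\|_\gamma\le Cs^\mu$. By~\eqref{schauder} the same bound holds for all derivatives. This is the stated estimate, because $s^\mu(\rho/s)^\gamma=\rho^\mu(\rho/s)^\nu$. Lemma~\ref{errorlemma} then gives both conditions of Definition~\ref{desingdef}, and the holonomy was discussed after that definition.
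\end{proof}

\section{Analysis on manifolds with ends}\label{analsec}

We use the Lockhart--McOwen theory~\cite{LM} in its H\"older version; see Marshall~\cite{Mar}. Let $X$ be $M'$ or $N_i$, and let $C^k_\beta$ be the space of sections with $\|\cdot\|_{k,\beta}<\infty$. Outside a discrete set of weights $\beta$, the operators $\Delta:C^{k+2}_{\beta+2}\to C^k_\beta$ on forms and $D:C^{k+1}_{\beta+1}\to C^k_\beta$ are Fredholm. The image of each is the $L^2$ annihilator of its kernel in weight $-7-\beta$. That kernel does not change when $\beta$ is varied slightly, so the pairing converges. We call $\beta$ generic if $\beta$ and $\beta-1$ lie outside these sets for $M'$ and all the $N_i$.

\begin{proof}[Proof of Theorem~\ref{linearthm}]
In (a) and (b) the dependence on $s$ is a rescaling, so we may take $s=1$. Let $\mathcal R\subset C^1_\beta$ consist of the forms $d\eta+\sigma_c+*(d\theta+\tau_c)$, where $\eta,\theta\in C^2_{\beta+1}$ and $\sigma_c,\tau_c$ are arbitrary smooth compactly supported closed forms. Since $\Delta=dd^*\pm{*d*d}$, the space $\mathcal R$ contains the image of $\Delta$. It is therefore the annihilator of a finite-dimensional space $\widehat\Ob$, consisting of those harmonic $3$-forms of weight $-7-\beta$ which annihilate $\mathcal R$. By Poincar\'e duality and Stokes' theorem,
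\[
\widehat\Ob=\{\xi\in\Omega^3(X):\xi\text{ and }{*\xi}\text{ are exact},\ \xi=O(r^{-7-\beta})\}.
\]
Take a bounded right inverse of $\Delta$ on its image, and choose preimages for a basis of a complement of that image in $\mathcal R$. This gives a bounded linear solution operator on $\mathcal R$, which uses only finitely many forms $\sigma_c$ and $\tau_c$.

Let $X=N_i$ and $\xi=d\eta\in\widehat\Ob$. Radial integration from infinity gives a primitive $\eta'=O(r^{-6-\beta})$ of $\xi$ on the end. Since $\eta-\eta'$ is closed and $*\xi$ is exact,
\[
\int_{r\le R}|\xi|^2=\int_{r=R}\eta'\wedge{*\xi}=O(R^{-7-2\beta})\to0 .
\]
So $\widehat\Ob=0$, which proves (b).

Let $X=M'$. As $p$ ranges over smooth compactly supported pairs, the functionals $\langle\iota(p),\cdot\rangle_{L^2}$ on $\widehat\Ob$ have common kernel $\widehat\Ob\cap\Omega^3_{27}=\Ob_\beta$. So there is a finite-dimensional space $P$ of such pairs whose functionals span the annihilator of $\Ob_\beta$. If $y$ is orthogonal to $\Ob_\beta$, we can then choose $p\in P$, linearly in $y$, with $y+\iota(p)\in\mathcal R$. This proves (a). Let $E$ be any space of smooth compactly supported $3$-forms dual to $\Ob_\beta$. Then $\Lin$ has a bounded right inverse on $M'$ of the form in (a).

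By~\eqref{dirac}, on $X$ the operator $(h,V)\mapsto\Pi\,d(V\hk\ph)+(0,dh)$ is $D$, up to the sign of the first component. On $N_i$ its cokernel consists of decaying harmonic functions and $1$-forms, which vanish by the Bochner formula and the maximum principle. On $M'$ its cokernel is finite-dimensional, and we enlarge $P$ so that it contains a complement of the image. Thus the operator in (d) has bounded right inverses on $M'$ and on the $N_i$.

It remains to patch these right inverses together, which we do in the usual way with logarithmic cut-off functions. Write $y=y_M+y_N$, where $y_M=w(\rho/\sqrt s)\,y$. Solve for $y_M$ on $M'$ and for $y_N$ on the $N_{i,s}$. Let $\ell_M$ and $\ell_N$ be fixed smooth functions of $\log\rho/\log s$ such that
\begin{align*}
\ell_M&=1\ \text{ for }\rho\ge s^{2/3},& \ell_M&=0\ \text{ for }\rho\le s^{3/4},\\
\ell_N&=1\ \text{ for }\rho\le s^{1/3},& \ell_N&=0\ \text{ for }\rho\ge s^{1/4}.
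\end{align*}
Then $\rho^j|\nabla^j\ell_M|$ and $\rho^j|\nabla^j\ell_N|$ are at most $C_j/|\log s|$ for $j\ge1$. Multiply the potentials $(\eta,\theta)$, or $(h,V)$, of the two solutions by $\ell_M$ and $\ell_N$ respectively, and add the results on $\tilde M_s$. The compactly supported terms lie where the relevant cut-off function equals $1$, and are left unchanged.

Applying the operator to the sum gives $y$ plus two errors. The derivatives of the cut-off functions contribute at most $C\|y\|_\beta/|\log s|$. By Lemma~\ref{errorlemma}, the change of background structure contributes at most $C(s^{-\nu/4}+s^{\mu_0/4})\|y\|_\beta$. For small $s$, a Neumann series gives exact right inverses with uniform bounds. This proves (c) and (d).
\end{proof}

\section{The obstruction problem in general}\label{generalsec}

In this section we make no assumption on $\Ob_\nu$. Assume~\eqref{T}, which is necessary by Theorem~\ref{explicitthm}, and fix a generic $\gamma\in(\nu,0)$. By Lemma~\ref{errorlemma}, $\|\chi_s\|_{k,\gamma}\to0$ for every $k$.

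\subsection{The obstruction map}

Take $P,E,\Lin,G_s$ from Theorem~\ref{linearthm} with weight $\gamma$. Let $U_s=\ker\Lin$, with the norm $\|\cdot\|_\gamma$. By the Hodge theorem,
\[
\dim U_s=b^3(\tilde M_s)+\dim P+\dim E,
\]
which is independent of $s$. For $u\in U_s$, consider $z=(\sigma,\tau,p,e)=u+G_sy$. The equation $\Eq(\sigma,\tau,p)=e$ is equivalent to
\[
y=\chi_s+Q(\sigma).
\]
By~\eqref{quad}, there is $\delta>0$ such that for small $s$ and $\|u\|_\gamma<\delta$ this equation has a unique solution $y$ in a ball of fixed small radius. The resulting $z$ depends smoothly on $u$ and satisfies $\|z\|_\gamma\le C(\|u\|_\gamma+\|\chi_s\|_\gamma)$. Write $\sigma_s(u)$ for its first component, and define the \emph{obstruction map} by
\[
\kappa_s(u)=e\in E\cong\Ob_\gamma^* .
\]
Every sufficiently small solution $z$ of $\Eq=e$ arises in this way, from $u=z-G_s\Lin z$.

\begin{thm}\label{kuranishithm}
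\begin{enumerate}[(a)]
\item If $\kappa_s(u_s)=0$ and $\|u_s\|_\gamma\to0$ along a sequence $s\to0$, then the structures $\ph_s+\sigma_s(u_s)$ desingularize $M$ at rate $\gamma$.
\item Let $\tilde\ph_s$ be a desingularization at any rate less than $\gamma$. Then for small $s$, the structure $\tilde\ph_s$ is diffeomorphic to $\ph_s+\sigma_s(u_s)$, where $\kappa_s(u_s)=0$ and $\|u_s\|_\gamma\to0$.
\item If $\|u_s\|_\gamma\to0$ and $\xi\in\Ob_\gamma$ has level $\lambda>2\gamma$, then $s^\lambda\kappa_s(u_s)(\xi)\to-m(\xi)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Lemma~\ref{joycelemma}, the estimate~\eqref{schauder} and Lemma~\ref{errorlemma}.

For (b) we fix the gauge with the Dirac operator, following Nordstr\"om~\cite{Nor} and~\cite{KL}. First, $\|\tilde\ph_s-\ph_s\|_{k,\gamma}\to0$ for every $k$. Indeed, for fixed $R$ the contribution of $\{\rho\le Rs\}$ tends to zero, and that of $\{\rho\ge Rs\}$ is bounded by a negative power of $R$.

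Let $V$ be a vector field with $\|V\|:=s^{-1}\|V\|_{2,\gamma+1}$ small. The exponential map of the metric of $\ph_s$ gives a diffeomorphism $\exp_V$ of $\tilde M_s$. Write
\[
\sigma_V=\exp_V^*\tilde\ph_s-\ph_s=(\tilde\ph_s-\ph_s)+d(V\hk\ph_s)+Z(V).
\]
On each of the balls defining our norms, $\ph_s$ and $\tilde\ph_s$ have all their scaled derivatives bounded, and $\sigma_V$ is a smooth function of the point and of $(V/\rho,\nabla V)$. So $Z(0)=0$, and Taylor's theorem gives
\[
\|Z(V)-Z(V')\|_\gamma\le C\bigl(\|V\|+\|V'\|+\|\tilde\ph_s-\ph_s\|_{3,0}\bigr)\|V-V'\| .
\]
By Theorem~\ref{linearthm}(d) and the contraction principle, we can solve
\[
\Pi\sigma_V+(0,dh)=p,\qquad p\in P,
\]
with $(h,V,p)$ tending to zero in norm.

Since $\ph_s+\sigma_V$ is torsion-free, the form $\tau=\Theta(\ph_s+\sigma_V)-\psi_s+dh\wedge\ph_s$ is closed. Also $*\iota(\Pi\sigma_V-p)=-dh\wedge\ph_s$. So~\eqref{key} gives $\Eq(\sigma_V,\tau,p)=0$. Thus $z=(\sigma_V,\tau,p,0)$ is a solution with $\|z\|_\gamma\to0$, and we take $u_s=z-G_s\Lin z$.

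For (c), apply Lemma~\ref{fluxlemma}, with $\gamma$ in place of $\nu$, to the pair $(\ph_s+\sigma,\psi_s+\tau)$. By~\eqref{key},
\[
\Theta(\ph_s+\sigma)-(\psi_s+\tau)=-{*e}+{*\iota(\Pi\sigma-p)}.
\]
On $M_s$, the last term has type $1\oplus7$ for $\ph_M$ up to an error bounded by $C(\rho/s)^{2\gamma}$. Likewise $*e-{*_Me}$ is bounded by $Cs^{-2\gamma}$. Hence for each large $R$,
\[
-s^\lambda\langle e,\xi\rangle_{L^2}=I(R)+O(R^{2\gamma-\lambda})+o(1)\qquad\text{as }s\to0 .
\]
Now let $R\to\infty$.
\end{proof}

Parts (a) and (b) give the criterion in part (iv) of the Main Theorem, since any rate is less than some generic $\gamma\in(\nu,0)$.

\subsection{Dependence on the ends}

\begin{thm}\label{determinacythm}
Suppose that AC manifolds $N_i'$ desingularize $M$ at rate $\nu$. Suppose that the $N_i$ satisfy~\eqref{T}, and that $\ph_{N_i}-\ph_{N_i'}=O(r^{-3})$ on the ends. Then the $N_i$ desingularize $M$ at rate $\nu$.
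\end{thm}

\begin{proof}
By Theorem~\ref{explicitthm} we may assume that $\nu>-3$. Choose a generic $\beta\in(-3,\nu)$ with $\Ob_\beta=0$. Let $\tilde\ph_s'$ be the given desingularization, and let $(\ph_s',\psi_s')$ be the approximate solution built from the $N_i'$. Both glued manifolds contain $M_s$. There $(\ph_s,\psi_s)-(\ph_s',\psi_s')=O((\rho/s)^{-3})$, because our extension of closed forms is linear.

The closed forms $\tilde\ph_s'-\ph_s'$ and $\Theta(\tilde\ph_s')-\psi_s'$ on $M_s$ are bounded in every norm $\|\cdot\|_{k,\nu}$, and tend to zero in every norm $\|\cdot\|_{k,0}$. Their classes on the links are therefore $o(s^3)$ and $o(s^4)$, and they lie in $\im\Upsilon^3$ and $\im\Upsilon^4$. Take the harmonic representatives of these classes on the links, pull them back to the annuli, extend them to $M_s$, and subtract them. This changes our two forms by $o(1)(\rho/s)^{-3}$ and makes them exact on $\{s\le r\le2s\}$, with primitives of size $o(s)$. Multiplying the primitives by $w(r/s)$ gives closed forms $\sigma,\tau$ which extend by zero to $\tilde M_s$. They are still bounded in weight $\nu$ and tend to zero in weight $0$.

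Put $z=(\sigma,\tau,\Pi\sigma)$. By~\eqref{key}, $*\Eq(z)=\psi_s+\tau-\Theta(\ph_s+\sigma)$. This tends to zero in weight $0$. It is bounded in weight $-3$, because on $M_s$ the pair $(\ph_s+\sigma,\psi_s+\tau)$ differs from $(\tilde\ph_s',\Theta(\tilde\ph_s'))$ by $O((\rho/s)^{-3})$. Hence $\|\Eq(z)\|_\beta\to0$. Proposition~\ref{correctionprop} gives a torsion-free structure $\tilde\ph_s$. By~\eqref{schauder}, $\tilde\ph_s-\ph_s$ is bounded in every norm $\|\cdot\|_{k,\nu}$ and tends to zero in every norm $\|\cdot\|_{k,0}$, as required.
\end{proof}

\section{AC $\G$ manifolds with nonzero charge}\label{sharpsec}

The deformations in the next proposition belong to the moduli spaces of~\cite{KL}. We include a proof because we need to keep both $\Phi$ and $\Psi$ fixed.

\begin{prop}\label{deformprop}
Let $N$ be an AC $\G$ manifold of rate $\nu$. Let $\lambda\in(-3,\nu]$ and $\zeta\in K(\lambda)$, and put $\xi^1=d(r^{\lambda+3}\zeta)$. For small $t$ there are torsion-free $\G$ structures $\ph_t$ on $N$, tending to $\ph_N$ in every norm $\|\cdot\|_{k,\nu}$ as $t\to0$, which have the same invariants $\Phi$ and $\Psi$ as $\ph_N$ and satisfy
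\[
\ph_t=\ph_N+t\xi^1+O(r^\beta),\qquad\Theta(\ph_t)=\psi_N-t\,{*_C\xi^1}+O(r^\beta)
\]
for some $\beta<\lambda$.
\end{prop}

\begin{proof}
We use the pair $(\ph_N,\psi_N)$, whose error is zero, and the norms with $s=1$. Cut off the homogeneous primitives of $\xi^1$ and $-{*_C\xi^1}$ by $w(r)$ and differentiate, to get exact forms $\sigma^1$ and $\tau^1$ on $N$. By Lemma~\ref{conelemma}, both $\sigma^1+{*\tau^1}$ and $\Pi\sigma^1$ are $O(r^{\lambda+\nu})$.

Choose a generic $\beta$ with $\max(\lambda+\nu,-3)<\beta<\lambda$. Then $2\lambda<\beta$. So Theorem~\ref{linearthm}(b) and the contraction principle solve
\[
\sigma'+{*\tau'}={*F(t\sigma^1+\sigma')}-t(\sigma^1+{*\tau^1}),
\]
with $\sigma',\tau'$ closed, exact outside a compact set, and $\|(\sigma',\tau')\|_\beta\le C|t|$. Elliptic regularity gives such bounds for all derivatives. Put $\sigma=t\sigma^1+\sigma'$, $\tau=t\tau^1+\tau'$ and $\ph_t=\ph_N+\sigma$. Then $\Eq(\sigma,\tau,0)=0$, so~\eqref{key} gives
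\[
\Theta(\ph_t)=\psi_N+\tau+f\psi_N+Y\wedge\ph_N,\qquad(f,Y)=\Pi\sigma=O(r^\beta).
\]

Solve $\Delta h=d^*Y$ with $h=O(r^{\beta+1})$. This is possible because the cokernel consists of decaying harmonic functions. Then $Y'=Y-dh$ is coclosed. The form $d\Theta(\ph_t)=df\wedge\psi_N+dY'\wedge\ph_N$ has type $14$ for $\ph_t$. By~\eqref{dirac}, its type $7$ part for $\ph_N$ is $(df-\frac23\curl Y')\wedge\psi_N$. Hence
\[
\|D(f,-\tfrac23Y')\|_{0,\beta-1}\le C|t|\,\|(f,Y')\|_{1,\beta}.
\]
In this weight $D$ is Fredholm, and it is injective by the maximum principle, so it is bounded below. For small $t$ we get $f=0$ and $Y'=0$. Therefore $\Theta(\ph_t)=\psi_N+\tau+d(h\ph_N)$. This form is closed, has the stated expansion, and is cohomologous to $\psi_N$ on the end.
\end{proof}

\begin{thm}\label{sharpthm}
Suppose that $\Ob_\nu\ne\Ob_{2\nu}$, and that the $N_i$ have rate $\nu$ and satisfy~\eqref{T}. Then one of the $N_i$ has arbitrarily small deformations of rate $\nu$, with the same $\Phi$ and $\Psi$, for which the resulting collection does not desingularize $M$ at rate $\nu$.
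\end{thm}

\begin{proof}
Take $\xi\in\Ob_\nu\setminus\Ob_{2\nu}$, of level $\lambda$. In the notation of Proposition~\ref{obsprop}, choose $j$ with $\zeta=\zeta_j\ne0$, and deform $N_j$ by Proposition~\ref{deformprop} using this $\zeta$. The terms of order $O(r^\beta)$ change $I(R)$ by $O(R^{\beta-\lambda})$, so they do not affect the charge. Thus $m(\xi)$ changes by $t$ times
\[
\int_{\{1\}\times\Sigma_j}b_j^0\wedge\xi^1-a_j^0\wedge{*_C\xi^1}.
\]
On $\{1\}\times\Sigma_j$ we have $a_j^0=\zeta$ and $\xi^1=d\zeta$, together with
\[
db_j^0={*_C\xi_j^0}=-(\lambda+4)\,{*_\Sigma\zeta},\qquad {*_C\xi^1}=(\lambda+3)\,{*_\Sigma\zeta}.
\]
After integrating the first term by parts, the integral equals $-(2\lambda+7)\|\zeta\|_{L^2}^2$, which is nonzero. So the charge vanishes for at most one value of $t$. For every other small $t$, Theorem~\ref{explicitthm} shows that there is no desingularization at rate $\nu$.
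\end{proof}

\end{document}
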